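\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainconj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\trop}{\mathfrak{trop}}
\DeclareMathOperator{\val}{\mathsf{v}}
\DeclareMathOperator{\median}{median}
\newcommand{\htr}{h_{\mathrm{trop}}}
\newcommand{\XS}{\mathcal X_\Sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\by}{\mathbf y}
\begin{document}

\title[Family Floer SYZ duality for toric Calabi--Yau manifolds]{A short proof of family Floer SYZ duality\\ for toric Calabi--Yau manifolds}
\author{Claude}
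\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan proved that the Gross fibration on a toric Calabi--Yau manifold has a non-archimedean SYZ dual, singular fibers included, whose total space is open in the conic bundle $x_0x_1=h(y)$. We give a short proof of the whole theorem, including the comparison with the family Floer mirror. The action coordinates come from one contour integral, and the dual fibration is given by the median of three numbers. The comparison uses $n$ global functions and requires no formula for the wall-crossing maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed that mirror Calabi--Yau manifolds carry dual torus fibrations over a common base. To make this precise, one has to say what happens at the singular fibers and how holomorphic disks correct the duality. Building on ideas of Fukaya and of Kontsevich and Soibelman, Yuan \cite{Y} placed the dual fibration over the Novikov field $\Lambda=\C((T^{\R}))$ and gave the following formulation.

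\begin{mainconj}[\cite{Y}]\label{conj}
A Calabi--Yau manifold $X$ has a Lagrangian fibration $\pi:X\to B$ with graded fibers, and some $\Lambda$-analytic space has a tropically continuous surjection $f:\mathscr Y\to B$, such that
\begin{enumerate}[\upshape(i)]
\item the singular loci of $\pi$ and $f$ are the same set $\Delta$;
\item the restrictions $\pi_0$ and $f_0$ over $B_0=B\setminus\Delta$ define the same integral affine structure.
\end{enumerate}
\end{mainconj}

The non-archimedean terms are recalled in \S\ref{s:B}. Duality of the fibers is expressed by a further condition, recalled in \S\ref{s:floer}:
\begin{enumerate}
\item[(iii)] \emph{$f_0$ is isomorphic to the family Floer dual $\pi_0^\vee:X_0^\vee\to B_0$ of $\pi_0$.}
\end{enumerate}

\begin{defn}[\cite{Y}]
A $\Lambda$-variety $Y$ is \emph{SYZ mirror} to $X$ if (i), (ii) and (iii) hold for a space $\mathscr Y$ that embeds in $Y^{\mathrm{an}}$ and has the same dimension.
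\end{defn}

\subsection{Main result}
Let $\XS$ be a toric Calabi--Yau $n$-fold. Its fan is smooth, with $n$-dimensional maximal cones, and the primitive ray generators $v_1,\dots,v_d$ all pair to $1$ with some element of the dual lattice. Let $v_1,\dots,v_n$ span a maximal cone. In the basis formed by $\sigma_k=v_k-v_n$ $(k<n)$ and $v_n$, we have $v_i=(a_i,1)$ with distinct $a_i\in\Z^{n-1}$. Denote the dual characters by $z_1,\dots,z_{n-1},w$. The function $w$ is holomorphic and vanishes simply on each toric divisor $D_i$.

Fix a toric K\"ahler form $\omega$ with moment polyhedron
\[
P=\{(p,s)\in\R^{n-1}\times\R \mid \langle a_i,p\rangle+s+\lambda_i\ge0 \text{ for all } i\}.
\]
Thus the moment map $\mu=(\bar\mu,\mu_n)$ induces a homeomorphism from $\XS/\mathbb T^n$ to $P$, where $\mathbb T^n$ is the compact torus, and it takes $D_i$ to the $i$-th facet. Put
\[
\htr(p)=\min_i\,(\langle a_i,p\rangle+\lambda_i),
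\]
and let $\Pi\subset\R^{n-1}$ be the set where the minimum is attained at least twice. The \emph{Gross fibration} is
\[
\pi=(\bar\mu,\log|w-1|):\ X=\XS\setminus\{w=1\}\longrightarrow B=\R^n .
\]
By \cite{Gol,Gr}, its fibers $L_q$ are special Lagrangian, hence graded, for $d\log z_1\wedge\dots\wedge d\log z_{n-1}\wedge d\log(w-1)$, and its singular locus is $\Delta=\Pi\times\{0\}$.

Write $E(\beta)=\frac1{2\pi}\int_\beta\omega$, and write $\mathsf n_\beta$ for the one-pointed open Gromov--Witten invariant of a Maslov-2 class $\beta$. Let $\beta_i$ be the basic disk class of a toric fiber that meets $D_i$. Define
\[
h(y)=\sum_{i=1}^d T^{\lambda_i}(1+\delta_i)\,y^{a_i},\qquad
\delta_i=\sum_{\alpha\ne0}\mathsf n_{\beta_i+\alpha}T^{E(\alpha)},
\]
where $\alpha$ runs over effective sphere classes. Each $\delta_i$ has positive valuation.

\begin{thm}[Yuan \cite{Y}]\label{main}
The variety
\[
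Y=\{(x_0,x_1,y)\in\Lambda^2\times(\Lambda^*)^{n-1}\mid x_0x_1=h(y)\}
\]
is SYZ mirror to $X$. More precisely, \emph{(i)}, \emph{(ii)} and \emph{(iii)} hold for the Gross fibration and a proper, tropically continuous surjection $f$ defined on the open set $\mathscr Y=\{|x_1|<1\}\subset Y^{\mathrm{an}}$.
\end{thm}

For example, $\{x_0x_1=1+y_1+\dots+y_{n-1}\}$ is SYZ mirror to $\C^n\setminus\{z_1\cdots z_n=1\}$. The purpose of this paper is to give a simpler proof of Theorem \ref{main}, for all $\XS$ at once.

\subsection{Relation to the literature}
The proof in \cite{Y} first follows the local system of disk classes across each wall. It then adapts \cite[\S8]{KS}: the base is embedded in $\R^{n+1}$ by a map $j$, a map $F:Y^{\mathrm{an}}\to\R^{n+1}$ is introduced, and the two images are described and compared so that $f=j^{-1}\circ F$ makes sense. Finally, the Floer charts are merged into two, their gluing maps are determined, and the glued space is matched with $F$ and $j$ case by case. The same scheme is used for other spaces in \cite{Ycon,YAn,YY}. Our proof needs none of these steps, although it arrives at the same map $f$ (Remark \ref{same}).

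Several ingredients are not new. The equation of $Y$, the disk counts, and the use of the superpotential of $\XS$ as the coordinate $x_1$ come from \cite{Aur,CLL,AAK}. The last action coordinate is interpreted as a reduced area in \cite[\S2.4]{Y}, with credit to Auroux and Qin. The two torus charts of $Y$ are those of \cite{KS,GHK}. Medians occur in \cite{Ycon,YAn}, as components of the auxiliary maps $j$ and $F$. A different, closed-string construction of singular mirror fibrations in real dimension four is given in \cite{GV,Gro}.

\subsection{Outline of the proof}
In \S\ref{s:A} we find a function $\psi$ on $B$ such that $q=(p,q_n)\mapsto(p,\psi(q))$ identifies $B$ with $\R^{n-1}\times(0,\infty)$. The maps $(p,\psi)$ and $(p,\psi-\htr)$ then form an integral affine atlas of $B_0$. Put $\psi_0(p)=\psi(p,0)$, and let $\val$ be the valuation. Under this identification, the dual fibration is
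\begin{equation}\label{f}
f(x_0,x_1,y)=\Big(p,\ \median\big\{\htr(p)-\val(x_0),\ \psi_0(p),\ \val(x_1)\big\}\Big),\qquad p=\val(y).
\end{equation}
Conditions (i) and (ii) follow from the ultrametric inequality (\S\ref{s:B}).

For (iii), we observe that each smooth fiber $L_q$ is preserved by biholomorphisms of $X$ that act on $H_1(L_q)$ by transvections. This forces the monomials $y_k$ to be global functions on $X_0^\vee$. Together with the superpotential, they identify each small Floer chart with the corresponding piece of $\mathscr Y$. These identifications agree on overlaps because the functions are global (\S\ref{s:match}).

No result of \cite{Y} is used. From Floer theory we take the classical results on disks bounded by toric fibers, and the general construction \cite{YFF} that defines the object in (iii). The properties of that construction which we need are stated in \S\ref{s:floer}.

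\section{A side: action coordinates and disks}\label{s:A}

We write $q=(p,q_n)$ and $r=e^{q_n}$, so that $L_q=\{\bar\mu=p,\ |w-1|=r\}$. Let $K\subset\mathbb T^n$ be the subtorus that rotates the $z_k$ and fixes $w$. The orbits of its circle factors give classes $\sigma_k\in H_1(L_q)$ for all $q\in B_0$. On the open orbit $\{w\ne0\}$ we have $\omega=d\eta$, where
\[
\eta=\sum_{k<n}\mu_k\,d\vartheta_k+\mu_n\,d\vartheta,\qquad \vartheta_k=\arg z_k,\quad \vartheta=\arg w .
\]

\subsection{The area function}
Put $\rho=\mu_n+\htr(\bar\mu)$. Then $(\bar\mu,\rho)$ identifies $\XS/\mathbb T^n$ with $\R^{n-1}\times[0,\infty)$, and $\rho$ vanishes exactly where $w$ does. Hence $|w|=R(\bar\mu,\rho)$ for a continuous function $R$.

\begin{lem}\label{orbit}
For $c\neq0$, the set $\{\bar\mu=p,\ w=c\}$ is a single $K$-orbit, and it depends smoothly on $(p,c)$. The function $R(p,\cdot)$ is an increasing bijection of $[0,\infty)$.
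\end{lem}

\begin{proof}
On the open orbit, $\mu=\nabla\varphi(\log|z|,\log|w|)$ for a K\"ahler potential $\varphi$ with positive definite Hessian. The interior of $P$ projects onto $\R^{n-1}$, so the tangent planes of $\varphi$ bound $\varphi(\cdot,\log|c|)$ from below by affine functions of every slope. Therefore $\varphi(\cdot,\log|c|)-\langle p,\cdot\rangle$ tends to $+\infty$ at infinity. It has a unique critical point, and this point is nondegenerate. This proves the first claim. It follows that the continuous function $R(p,\cdot)$ is bijective, and so it is increasing.
\end{proof}

Define
\begin{equation}\label{psi}
\psi(q)=\frac1{2\pi}\operatorname{Area}\big\{(\rho,\vartheta)\in(0,\infty)\times\R/2\pi\Z \ \big|\ |R(p,\rho)e^{i\vartheta}-1|<r\big\},
\end{equation}
where area means Lebesgue measure.

\begin{lem}\label{base}
The map $q\mapsto(p,\psi(q))$ is a homeomorphism $B\to\R^{n-1}\times(0,\infty)$, and $\psi$ increases strictly with $q_n$.
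\end{lem}

\begin{proof}
By Lemma \ref{orbit}, the regions in \eqref{psi} are bounded, locally uniformly in $q$. For each $\rho>0$, the equation $|R(p,\rho)e^{i\vartheta}-1|=r$ has at most two solutions $\vartheta$. So $\psi$ is continuous by dominated convergence. As $r$ runs from $0$ to $\infty$, the regions grow from a point to the whole half-cylinder, and each increase of $r$ adds a nonempty open set. The map is thus a continuous bijection, and invariance of domain applies.
\end{proof}

\subsection{The integral affine atlas}
The smooth locus $B_0$ is the union of the two open sets
\[
V_\pm=\{q\in B\mid p\notin\Pi\ \text{ or }\ \pm q_n>0\}.
\]
Put $\psi_-=\psi$, $\psi_+=\psi-\htr(p)$ and $\chi_\pm=(p,\psi_\pm)$. Both maps $\chi_\pm$ are open embeddings by Lemma \ref{base}.

For $r\ne1$, let $\gamma$ be a loop in $L_q$ along which the $\vartheta_k$ are constant and $w$ runs once counterclockwise around $|w-1|=r$. By Lemma \ref{orbit}, $\sigma_1,\dots,\sigma_{n-1},\gamma$ is a basis of $H_1(L_q)$.

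\begin{prop}\label{atlas}
The map $\chi_\pm$ is an integral affine chart for $\pi_0$ on $V_\pm$. Where $\pm q_n>0$, its components are the periods of $\eta/2\pi$ on $\sigma_1,\dots,\sigma_{n-1},\gamma$.
\end{prop}

\begin{proof}
Action coordinates are the periods of a primitive of $\omega/2\pi$ on a basis of $H_1(L_q)$. Suppose $r\ne1$. The period of $\eta/2\pi$ on $\sigma_k$ is $p_k$. For fixed $p$, regard $\rho$ as a function of $w$. It is smooth for $w\neq 0$ and tends to $0$ as $w\to0$. Stokes' theorem gives
\begin{equation}\label{period}
\frac1{2\pi}\int_\gamma\eta=\frac1{2\pi}\oint_{|w-1|=r}\big(\rho-\htr(p)\big)\,d\vartheta=
\begin{cases}\psi(q),& r<1,\\ \psi(q)-\htr(p),& r>1,\end{cases}
\end{equation}
since the circle encloses $0$ exactly when $r>1$.

It remains to treat the fibers with $p\notin\Pi$. Consider the region of $p$ where only the $i$-th term of $\htr$ is minimal. Its preimage under $\bar\mu$ lies in the toric chart $(\C^*)^{n-1}\times\C$ with coordinates $z_k'=z_kw^{-a_{ik}}$ and $w$. On this preimage,
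\[
\eta+\lambda_i\,d\vartheta=\sum_{k<n}\mu_k\,d\arg z'_k+\rho\,d\vartheta .
\]
This primitive of $\omega$ is smooth across $w=0$. Indeed, here $\rho$ is smooth, invariant under rotation of $w$ and zero at $w=0$, so it is divisible by $|w|^2$. Use the $\sigma_k$ and a loop on which the $\arg z_k'$ are constant. The same integral gives the action coordinates $(p,\psi)$, now for every $r$. On this region $\chi_+$ and $\chi_-$ differ by an integral affine transformation, so both are charts.
\end{proof}

\subsection{Holomorphic disks}
For a toric fiber $\mu^{-1}(m)$, the Maslov-2 stable disks lie in the classes $\beta_i+\alpha$, where $\alpha$ is zero or an effective sphere class. Moreover, $\mathsf n_{\beta_i}=1$, $\partial\beta_i=v_i$ and $E(\beta_i)=\langle m,v_i\rangle+\lambda_i$; see \cite{CO} and \cite[Theorem 11.1]{FOOO}. Throughout, tori carry their standard spin structure. The following consequences are due to Auroux \cite[\S5]{Aur} and to Chan, Lau and Leung \cite[\S4]{CLL}. We recall the proof in order to record the areas.

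\begin{prop}\label{disks}
Let $q\in B_0$, and consider stable disks in $\XS$ with boundary on $L_q$.
\begin{enumerate}[\upshape(a)]
\item Their Maslov indices are nonnegative. A nonconstant one of index zero lies in $\{w=0\}$, and so it can exist only if $r=1$.
\item If $r<1$, exactly one Maslov-2 class $\hat\beta$ occurs. It has $\mathsf n_{\hat\beta}=1$, $\partial\hat\beta=\gamma$ and $E(\hat\beta)=\psi_-(q)$.
\item If $r>1$, the Maslov-2 invariants are those of a toric fiber, and
\[
\partial\beta_i=\gamma+\textstyle\sum_k a_{ik}\sigma_k,\qquad E(\beta_i)=\psi_+(q)+\langle a_i,p\rangle+\lambda_i .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The Maslov index is twice the winding number of $w-1$ along the boundary \cite[Lemma 3.1]{Aur}, so it is nonnegative. If it is zero, then on each disk component $w-1$ has no zeros and has constant modulus on the boundary. Hence $w$ is constant on the whole stable disk. If this constant is nonzero, the same argument applies to each $z_k$ by Lemma \ref{orbit}, and the disk is constant.

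(b) The maximum principle keeps the disk in the open orbit, so by (a) a Maslov-2 stable disk has only one component. It is the graph of nowhere vanishing holomorphic functions $z_k(w)$ on $|w-1|\le r$, and their moduli on the boundary are prescribed by Lemma \ref{orbit}. This is a Dirichlet problem for $\log|z_k|$. Its solutions are regular and form one $K$-orbit of disks, whose boundaries have class $\gamma$ and sweep out $L_q$ once. The area is given by \eqref{period}.

(c) The Lagrangian tori $\{\bar\mu=p,\ |w-c|=r\}$, $0\le c\le1$, lie in the open orbit and join a toric fiber to $L_q$. By the proof of (a), applied to $w-c$, none of them bounds a nonconstant stable disk of index $\le0$. The Maslov-2 invariants are therefore independent of $c$. By Stokes' theorem, so is $E(\beta_i)-\frac1{2\pi}\int_{\partial\beta_i}\eta$, and this equals $\lambda_i$ at $c=0$. Now apply Proposition \ref{atlas}.
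\end{proof}

\section{B side: the median fibration}\label{s:B}

We use Berkovich spaces, and we write $\val=-\log|\cdot|$, with $\val(0)=+\infty$. Let $\trop$ be the map from the analytic $n$-torus to $\R^n$ that takes the valuations of the coordinates.

A map $f:\mathscr Y\to B$ is \emph{tropically continuous} if it is locally a continuous function of the valuations of finitely many invertible analytic functions \cite[(3.1.6)]{CLD}. A point of $B$ is \emph{smooth} if, over some neighborhood $U$, the map $f$ is isomorphic to $\trop^{-1}(V)\to V$ for an open set $V\subset\R^n$. Otherwise the point is \emph{singular}. The homeomorphisms $U\to V$ that arise in this way form an integral affine atlas of the smooth locus \cite[\S4.1]{KS}.

Identify $B$ with $\{(p,t)\mid t>0\}$ by $t=\psi(q)$. By Lemma \ref{base}, $\psi_0$ is continuous and positive, and
\[
V_\pm=\{(p,t)\in B\mid p\notin\Pi\ \text{ or }\ \pm(t-\psi_0(p))>0\}.
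\]
On $Y^{\mathrm{an}}$ consider the continuous functions
\[
p=\val(y),\qquad t_+=\htr(p)-\val(x_0)\in[-\infty,\infty),\qquad t_-=\val(x_1)\in(-\infty,\infty].
\]
The $i$-th coefficient of $h$ has valuation $\lambda_i$. So the equation $x_0x_1=h(y)$ and the ultrametric inequality give
\begin{equation}\label{ultra}
t_+\le t_-,\quad\text{with equality if }p\notin\Pi .
\end{equation}
The median in \eqref{f} is therefore
\[
t=\max\{t_+,\min\{\psi_0(p),t_-\}\},
\]
the point of the interval $[t_+,t_-]$ nearest to $\psi_0(p)$. It is finite and continuous on $Y^{\mathrm{an}}$. Since $\psi_0>0$, we have $t>0$ exactly when $t_->0$. Thus $f=(p,t)$ maps $\mathscr Y=\{|x_1|<1\}$ to $B$.

\begin{prop}\label{Bside}
The map $f$ is a proper, tropically continuous surjection with singular locus $\Delta$. The maps
\[
(y,x_1):f^{-1}(V_-)\to\trop^{-1}(\chi_-(V_-)),\qquad
(y,x_0^{-1}):f^{-1}(V_+)\to\trop^{-1}(\chi_+(V_+))
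\]
are analytic isomorphisms that cover $\chi_-$ and $\chi_+$ respectively.
\end{prop}

\begin{proof}
\emph{The charts.} By \eqref{ultra}, $t<\psi_0$ if and only if $t_-<\psi_0$, and then $t=t_-$. Likewise, $t>\psi_0$ if and only if $t_+>\psi_0$, and then $t=t_+$. If $p\notin\Pi$, then $t=t_+=t_-$. For either sign, it follows that
\[
f^{-1}(V_\pm)=\{(p,t_\pm)\in V_\pm\}\subset Y^{\mathrm{an}},\quad\text{and}\quad f=(p,t_\pm)\text{ on this set}.
\]
The subsets $\{x_1\neq0\}$ and $\{x_0\ne0\}$ of $Y$ are tori with coordinates $(y,x_1)$ and $(y,x_0^{-1})$. The valuations of these coordinates are $(p,t_-)$ and $(p,t_+-\htr(p))$. This proves the statement about charts. In particular, all points of $B_0$ are smooth and lie in the image of $f$.

\emph{Continuity and properness.} Near a zero of $x_0$ we may delete $t_+$ from the formula for $t$, and near a zero of $x_1$ we may delete $t_-$. Only invertible functions remain, so $f$ is tropically continuous. The preimage of a compact set is closed in $Y^{\mathrm{an}}$. The functions $x_0,x_1,y_k^{\pm1}$ are bounded on it because $t_+\le t\le t_-$, so it is compact. Thus $f$ is proper. Its image is closed and contains $B_0$, so it is all of $B$.

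\emph{Singular points.} Suppose that a point of $\Delta$ is smooth. Inside an affine chart around it, choose a box $U=U'\times(-\epsilon,\epsilon)$ in the coordinates $(p,q_n)$. Each set $U\cap V_\pm$ is connected and dense in $U$, and $\chi_\pm$ is locally affine on it. By continuity, $p$, $\psi_+$ and $\psi_-$ are affine on all of $U$. Hence so is $\htr(p)=\psi_--\psi_+$. This function equals some $\langle a_i,p\rangle+\lambda_i$ on an open subset, and therefore on all of $U$. That is impossible, since $U'$ meets the corner locus $\Pi$ of $\htr$.
\end{proof}

Propositions \ref{atlas} and \ref{Bside} give the same singular locus and the same atlas. This proves all of Theorem \ref{main} except (iii).

\section{Family Floer mirror: the properties we use}\label{s:floer}

The construction of \cite{YFF}, which develops \cite{Fu,Tu}, applies to a smooth Lagrangian torus fibration $\pi_0$ on an open subset of an ambient K\"ahler manifold with complex structure $J$. The fibers are required to bound no stable disks of negative Maslov index and to have vanishing obstruction ideals. The result is a fibration $\pi_0^\vee:X_0^\vee\to B_0$ without singular points, unique up to isomorphism. Its $\Lambda$-points over $q$ are the local systems $\by\in H^1(L_q;U_\Lambda)$, where $U_\Lambda=\{\val=0\}\subset\Lambda$. We write $\by^e$ for the holonomy along $e\in H_1(L_q)$.

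\begin{enumerate}[(F1),itemsep=4pt]
\item \emph{Charts.} The space is glued from charts over an arbitrarily fine cover of $B_0$ by sets $U$ with base points $b$. Each point of $B_0$ has a neighborhood $U$ in which any point may serve as $b$. If $I=(I_1,\dots,I_n)$ are action coordinates for a basis $e_1,\dots,e_n$ of $H_1(L_b)$, then the functions $T^{I_k(q)}\by^{e_k}$ identify the chart $(\pi_0^\vee)^{-1}(U)$ with $\trop^{-1}(I(U))$.

\item \emph{Transition maps.} Join the base points of two overlapping charts by a short path $b(s)$, and put $L=L_{b(0)}$. Choose a small ambient isotopy $G_s$ with $G_0=\mathrm{id}$ and $G_s(L_{b(s)})=L$, and put $J_s=G_{s*}J$. The moduli spaces of Maslov-0 stable $J_s$-disks on $L$, together with auxiliary metrics and virtual perturbations, produce classes $\mathfrak f_\beta\in H^1(L)$. Here $\beta$ runs over the nonzero sums of classes of such disks. The form $\omega$ enters only by taming $J_s$ and through the areas $E(\beta)$. The transition map is
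\[
\by^e\longmapsto\by^e\exp\langle e,\mathfrak F\rangle,\qquad \mathfrak F=\sum_\beta T^{E(\beta)}\by^{\partial\beta}\,\mathfrak f_\beta .
\]
The same recipe, with a constant path, compares two choices of auxiliary data at one base point. The transition maps satisfy the cocycle condition and do not depend on the choices made along the path \cite[\S9, in particular \S9.4]{YFF}.

\item \emph{Superpotential.} There is a global analytic function $W$ on $X_0^\vee$. In a chart whose base fiber $L_b$ bounds no nonconstant Maslov-0 stable disk, it is $\sum_\beta \mathsf n_\beta\,T^{E(\beta)}\by^{\partial\beta}$, summed over Maslov-2 classes. Here $\mathsf n_\beta$ is computed on $L_b$, and $E(\beta)$ is computed after transporting $\beta$ to $L_q$.
\end{enumerate}

In our case the ambient manifold can be $X$ or $\XS$. Disks stay in compact sets by the maximum principle, since $\XS$ is proper over an affine variety. By Proposition \ref{disks}(a), there are no disks of negative index, and all Maslov-0 disks lie in $X$. So (F1) and (F2) give the same fibration $\pi_0^\vee$ for both ambient manifolds. We let $W$ be the superpotential of $\XS$.

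By (F1), we may take every base point off the wall $\{q_n=0\}$. The base fibers then bound no nonconstant Maslov-0 disks. The obstruction ideals are generated by counts of such disks, so they vanish in all our charts. For the same reason, $\mathfrak F=0$ for a constant path at a base point. Hence the transition maps between our charts are also independent of the auxiliary data at the two ends of the path.

\section{T-duality matching by global functions}\label{s:match}

\subsection{Transvections}
The class $\sigma_k$ and its action coordinate $p_k$ are defined on all of $B_0$. So every chart carries functions $y_k=T^{p_k}\by^{\sigma_k}$, $1\le k<n$.

\begin{lem}\label{global}
The functions $y_k$ glue to global functions on $X_0^\vee$.
\end{lem}

\begin{proof}
In the notation of (F2), we must show that $\exp\langle\sigma_k,\mathfrak F\rangle=1$. Let $r(s)$ be the value of $|w-1|$ on $L_{b(s)}$. Regard $\sigma_k$ as a one-parameter subgroup of the complex torus, and define
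\[
A_s:X\to X,\qquad A_s(x)=\sigma_k\Big(\frac{1-w(x)}{r(s)}\Big)\cdot x .
\]
This is a biholomorphism of $X$ that preserves $w$. On the open orbit, it multiplies $z_k$ by $(1-w)/r(s)$. On $L_{b(s)}$ this factor has modulus one, so $A_s$ preserves $L_{b(s)}$. On $L$, the map $A_0$ is a shear in the angles $\vartheta_1,\dots,\vartheta_{n-1},\arg(1-w)$. It preserves the orientation and the standard spin structure, and it sends $\gamma$ to $\gamma+\sigma_k$.

Push forward by $A_0$ all the data used to define the classes $\mathfrak f_\beta$. Since $A_s$ is holomorphic, $J_s$ becomes
\[
A_{0*}J_s=G'_{s*}J,\qquad\text{where } G'_s=A_0\circ G_s\circ A_s^{-1}.
\]
We have $G'_0=\mathrm{id}$ and $G'_s(L_{b(s)})=L$. For a sufficiently fine cover, $A_s$ is close to $A_0$ and $G'_s$ is small on a fixed compact neighborhood of all the fibers and Maslov-0 disks involved. Cutting off the isotopy outside this neighborhood does not change the moduli spaces. So $G_s'$ is another admissible isotopy for the same path.

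By Proposition \ref{disks}(a), Maslov-0 disks on $L_{b(s)}$ occur only when $r(s)=1$, and they lie in $\{w=0\}$. There $A_s$ is the identity. Hence the pushforward changes none of the labels $\beta$, and none of the areas $E(\beta)$. The transported data are thus another set of choices in (F2), and they produce the classes $(A_0^{-1})^*\mathfrak f_\beta$. The transition map does not depend on the choices. Evaluating it on $e=\gamma+\sigma_k$ gives
\[
\exp\langle\gamma+\sigma_k,\mathfrak F\rangle=\exp\langle\gamma+\sigma_k,(A_0^{-1})^*\mathfrak F\rangle=\exp\langle\gamma,\mathfrak F\rangle .\qedhere
\]
\end{proof}

\begin{rmk}
The statement of Lemma \ref{global} is known; see \cite[\S8]{AAK} and \cite[\S5.2]{Y}. In \cite{Y} it is deduced from the position of the cycle swept out by the boundaries of Maslov-0 disks. The proof above needs no description of $\mathfrak f_\beta$ as a cycle.
\end{rmk}

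\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
Only (iii) remains. Cover $B_0$ by small connected open sets $U$ with base points $b$ off the wall, in such a way that $U\subset V_\pm$ when $\pm b_n>0$. This is possible because the points of $B_0$ on the wall lie in $V_+\cap V_-$.

Use the basis $\sigma_1,\dots,\sigma_{n-1},\gamma$ of $H_1(L_b)$. By Proposition \ref{atlas} and (F1), the functions $y_k$ and $u=T^{\psi_\pm}\by^\gamma$ identify $(\pi_0^\vee)^{-1}(U)$ with $\trop^{-1}(\chi_\pm(U))$. Proposition \ref{Bside} identifies $f^{-1}(U)$ with the same space. We obtain an isomorphism over $U$,
\[
g_U:(\pi_0^\vee)^{-1}(U)\xrightarrow{\ \cong\ }f^{-1}(U),
\]
with $g_U^*y_k=y_k$. If $b_n<0$, then $g_U^*x_1=u$. If $b_n>0$, then $g_U^*x_0=u^{-1}$, and so $g_U^*x_1=u\,h(y)$.

The area formulas of Proposition \ref{disks} hold near $b$. They therefore hold on $U$, since both sides are affine functions. By (F3),
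\[
W=u\quad\text{if }b_n<0,\qquad\qquad
W=\sum_i(1+\delta_i)\,T^{\lambda_i}y^{a_i}u=u\,h(y)\quad\text{if }b_n>0 .
\]
Thus $g_U^*x_1=W$ in every chart.

The functions $y_k$ and $W$ are global, so on an overlap the maps $g_U$ have the same components $y_k$ and $x_1$. The remaining component is determined by the equation $g_U^*x_0\cdot W=h(y)$. Indeed, in each chart $W$ is a nonzero Laurent polynomial, so it is not a zero divisor. Hence the $g_U$ glue to an isomorphism $X_0^\vee\cong f^{-1}(B_0)$ over $B_0$.
\end{proof}

\subsection{The dual singular fibers}
For $q=(p,0)\in\Delta$, the median equals $\psi_0(p)$ exactly when $t_+\le\psi_0(p)\le t_-$. The dual singular fiber is therefore the affinoid domain
\[
f^{-1}(q)=\{\val(y)=p,\ \ \val(x_0)\ge\htr(p)-\psi_0(p),\ \ \val(x_1)\ge\psi_0(p)\}\subset Y^{\mathrm{an}} .
\]

\begin{rmk}\label{same}
In our notation, the auxiliary maps of \cite{Y} are
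\begin{align*}
F&=\big(\htr-\max\{t_+,\psi_0\},\ \min\{t_-,\psi_0\},\ p\big),\\
j(p,t)&=\big(\htr-\max\{t,\psi_0\},\ \min\{t,\psi_0\},\ p\big).
\end{align*}
By \eqref{ultra}, $F=j\circ f$ on $\mathscr Y$. So \eqref{f} is Yuan's fibration, and his comparison of its singular fibers with Maurer--Cartan sets applies unchanged.
\end{rmk}

\end{document}
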